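# Exact implications of the four-zero Yukawa texture for the charged Higgs boson of the 2HDM-III

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which charged Higgs boson couplings a Hermitian four-zero Yukawa texture can produce in the 2-Higgs Doublet Model of Type III. Three sum rules in each quark sector are necessary and sufficient, and three commutator identities detect the zeros in any weak basis. The benchmark $\tilde\chi_{ij}=1$ is not compatible with the texture. The sum rules relate the hadronic widths of $H^\pm$, and they prevent its contribution to $K^+\to\pi^+\nu\bar\nu$ from being cancelled. The 2026 NA62 measurement therefore limits the coupling that drives $c\bar b\to H^+$. Under stated assumptions, $|\rho_{tc}|<0.19$ for $m_{H^\pm}=400$ GeV, whatever the Yukawa phases, the neutral Higgs masses and the decay modes of $H^\pm$. At this mass the kaon rate cannot fall below 94% of its Standard Model value.

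## 1. Introduction

In the 2HDM-II, the single parameter $\tan\beta$ fixes the couplings of the charged Higgs boson to quarks. In the 2HDM-III both doublets couple to every quark, and flavour violation can be kept under control by a texture, as Cheng and Sher proposed [1]. The four-zero texture [2] was brought into this model in Refs. [3,4]. The decays and production of $H^\pm$ were studied in Ref. [5] and by Cordero-Cid et al. [6], who work at the point $\tilde\chi^{u,d}_{ij}=1$. Flavour constraints on the off-diagonal terms followed in Ref. [7], and an analysis of $c\bar b$ fusion in Ref. [8]. The texture remains in use in model building [9].

The rotated Yukawa matrices are known as functions of the texture entries [3,4,10], and the leading-order expressions of Refs. [1,3] already have $|\chi_{13}|=|\chi_{23}|$. The charged Higgs studies nevertheless choose the $\tilde\chi_{ij}$ independently. Separately, $K^+\to\pi^+\nu\bar\nu$ is known to be sensitive to the top–charm coupling $\rho_{ct}$ [11,12]. Keeping only $\rho_{tt}$, $\rho_{ct}$ and $\rho_{tc}$, Hou and Kumar [12] find $|\rho_{ct}|\lesssim0.2$ from $K$ and $B$ data, while $|\rho_{tc}|$ ranges up to 1. Such limits depend on the couplings that are set to zero: $\rho_{ut}$ can cancel the kaon amplitude, and down-type couplings enter meson mixing at tree level.

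Here we derive all the relations that the texture imposes, without expanding in mass ratios, and show that they exclude this cancellation. The result is a limit on direct $H^\pm$ production that uses neither meson mixing nor $B\to X_s\gamma$. To our knowledge, this limit, the lower bound on the kaon rate and the weak-basis test are new.

Section 2 contains the couplings, the sum rules and the kaon constraint. Section 3 deals with the decays into quarks and Section 4 with direct production at the LHC. We conclude in Section 5.

## 2. The charged Higgs boson Lagrangian and the sum rules for its couplings

We start from

$$-\mathcal L_Y=\bar Q_L(Y_1^u\tilde\Phi_1+Y_2^u\tilde\Phi_2)u_R+\bar Q_L(Y_1^d\Phi_1+Y_2^d\Phi_2)d_R+\text{h.c.},\tag{1}$$

with real vacuum expectation values. At the electroweak scale, each Yukawa matrix is taken to have the Hermitian form

$$\begin{pmatrix}0&C&0\\C^*&\tilde B&B\\0&B^*&A\end{pmatrix}.\tag{2}$$

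Equivalently, $M_q=v(c_\beta Y_1^q+s_\beta Y_2^q)/\sqrt2$ and $N_q=-s_\beta Y_1^q+c_\beta Y_2^q$ are two independent matrices of this form. From now on $A,B,C$ denote the entries of $M_q$, and the label $q$ is omitted where possible.

Write $U^\dagger MU=\mathrm{diag}(\lambda_i)$, with $\lambda_i=\eta_im_i$ and $\eta_i=\pm1$. The masses become positive when the left-handed fields are rotated by $U$ and the right-handed ones by $U\eta$, where $\eta=\mathrm{diag}(\eta_i)$. The CKM matrix is $V=U_u^\dagger U_d$, and

$$\mathcal L_{H^\pm}=H^+\bar u\,(LP_L-RP_R)\,d+\text{h.c.},\qquad L=\rho^{u\dagger}V,\quad R=V\rho^d,\quad \rho=U^\dagger NU\eta .\tag{3}$$

Let $y=\mathrm{diag}(\sqrt2m_i/v)$ and $\rho_{ij}=\sqrt{y_iy_j}\,\xi_{ij}$. Comparison with the Lagrangian of Ref. [6] gives

$$\xi^{u\dagger}=\cot\beta\,\mathbb 1-\frac{\csc\beta}{\sqrt2}\tilde\chi^u,\qquad \xi^d=-\tan\beta\,\mathbb 1+\frac{\sec\beta}{\sqrt2}\tilde\chi^d .\tag{4}$$

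**Sum rules.** Let $e_i$ be the standard basis vectors and define the unit vector $n=U^\dagger e_1$. We choose the quark phases so that $n_i\ge0$. Then

$$Vn^d=n^u .\tag{5}$$

We have $M_{11}=0$, $(M^2)_{11}=|C|^2$ and $\lambda_1\lambda_2\lambda_3=-A|C|^2\ne0$. The $(1,1)$ entry of $(M-\lambda_j)(M-\lambda_l)$ then gives the known expression [2]

$$n_i^2=\frac{\lambda_j\lambda_l\,(1-\lambda_i/A)}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_l)},\qquad\{i,j,l\}=\{1,2,3\}.\tag{6}$$

Since $\det(M-A)=A|B|^2$, all three $n_i$ are positive when $B\neq0$.

A Hermitian $N$ has the form (2) exactly when $Ne_1$ is a multiple of $e_2$. As $Me_1=C^*e_2\neq0$, this means $Ne_1=z(\sqrt2/v)Me_1$ for some complex number $z$. Rotating this equation and $N=N^\dagger$ to the mass basis, we obtain the following result. *For given $M$, a matrix $\rho$ comes from a Hermitian four-zero texture if and only if*

$$\rho^\dagger=\eta\rho\eta\qquad\text{and}\qquad\rho^\dagger n=z\,y\,n\quad\text{for some }z\in\mathbb C.\tag{7}$$

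In terms of $w_i=\sqrt{m_i}\,n_i$, the second condition is $\xi^\dagger w=zw$. For $B\ne0$ it reads

$$\xi_{11}+\frac{w_2\xi_{21}^*+w_3\xi_{31}^*}{w_1}=\xi_{22}+\frac{w_1\xi_{12}^*+w_3\xi_{32}^*}{w_2}=\xi_{33}+\frac{w_1\xi_{13}^*+w_2\xi_{23}^*}{w_3}=z.\tag{8}$$

The first condition in (7) leaves nine real parameters and the form (2) has six. Eliminating $z$ therefore gives exactly three real sum rules. For $w_3\ll w_1\simeq w_2$, the last equality reduces to the relation $\xi_{13}\simeq-\xi_{23}$ of Ref. [3].

Subtracting two members of (8) and using $\xi_{ji}^*=\eta_i\eta_j\xi_{ij}$, we find

$$|\xi_{ii}-\xi_{jj}|\le\left|\frac{w_i}{w_j}-\eta_i\eta_j\frac{w_j}{w_i}\right||\xi_{ij}|+\frac{w_l}{w_i}|\xi_{il}|+\frac{w_l}{w_j}|\xi_{jl}|.\tag{9}$$

This bound is sharp. To attain it, take $z$ and the three independent off-diagonal entries real, choose their signs so that the terms add, and define the diagonal by (8). In particular, for $B\ne0$ the absence of tree-level flavour-changing neutral couplings forces $\xi\propto\mathbb 1$, which is the aligned model [13].

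Because $M_{11}=0$, the $\lambda_i$ cannot all have the same sign, as noted in Ref. [14]. Some pair $i\ne j$ must then have $\xi_{ij}\xi_{ji}=-|\xi_{ij}|^2\le0$. This product is invariant under quark rephasings, and it is positive for every pair when $\tilde\chi_{ij}=1$. *Hence no Hermitian four-zero texture gives the couplings (4) with $\tilde\chi_{ij}=1$.*

**A weak-basis test.** For this test only, let the Yukawa matrices be arbitrary complex matrices. For the mass matrices alone, non-Hermitian zeros of the type (2) are merely a choice of basis [15]. With two doublets they become physical.

A change of weak basis, $(M_q,N_q)\to W^\dagger(M_q,N_q)W_q$, conjugates both matrices $K_q=(v/\sqrt2)N_qM_q^{-1}$ by the same unitary $W$. In the up-quark mass basis,

$$K_u=VL^\dagger y_u^{-1},\qquad K_d=R\,y_d^{-1}V^\dagger.$$

Put $\Delta=[K_u,K_d]$. *There is a weak basis in which the $(1,1)$, $(1,3)$ and $(3,1)$ entries of all four Yukawa matrices vanish if and only if*

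$$\Delta^3=\Delta K_u\Delta^2=\Delta K_d\Delta^2=0.\tag{10}$$

To prove this, order the rows as $(2,3,1)$ and the columns as $(1,3,2)$. The three zeros then say that the matrix is upper triangular. If they are present, $K_u$ and $K_d$ are upper triangular and $\Delta$ is strictly so, which gives (10).

For the converse we use Laffey's theorem [16]: two complex matrices whose commutator has rank at most one can be triangularized simultaneously. Since $\Delta^3=0$, the only other case is rank two. There $\ell=\mathrm{im}\,\Delta^2=\ker\Delta$ is a line, and (10) says that $K_q\ell\subset\ell$. On $\mathbb C^3/\ell$ the commutator is a nilpotent $2\times2$ matrix, so Laffey's theorem applies to the quotient.

In both cases a common triangularizing basis exists, and orthonormalizing it gives a unitary $W$ with $W^\dagger K_qW$ upper triangular. The RQ factorization supplies unitary $W_q$ with $W^\dagger M_qW_q$ upper triangular. Their product is proportional to $W^\dagger N_qW_q$, which is therefore upper triangular too. This completes the proof.

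At $\tilde\chi_{ij}=1$, $\Delta$ is a nonzero multiple of $[P_u,VP_dV^\dagger]$, where $(P_q)_{ij}=\sqrt{m_i/m_j}$ has rank one and trace 3. It follows that $\mathrm{Tr}\,\Delta^2\propto\tau(\tau-9)$, with

$$\tau=\Big(\sum_{ij}V_{ij}\sqrt{m_{d_j}/m_{u_i}}\Big)\Big(\sum_{ij}V^*_{ij}\sqrt{m_{u_i}/m_{d_j}}\Big)\simeq(3.5-0.2i)(8.0+0.9i).$$

Here $V$ is in the standard convention [17]. The masses at $M_Z$ are $m_{u,c,t}=0.00123,\ 0.620,\ 168$ GeV and $m_{d,s,b}=0.00267,\ 0.0532,\ 2.84$ GeV [18]. Thus $\Delta$ is not nilpotent, and dropping Hermiticity does not rescue this benchmark.

**Size of the coefficients.** We return to Hermitian matrices. In place of the usual hierarchy $|A|\gg|B|,|\tilde B|,|C|$ [7], we assume only $|A_q|\ge m_3^q/4$. We also use the following windows around the measured values [17,18]:

$$\begin{gathered}19\le m_s/m_d\le21,\quad m_s/m_b\le0.02,\quad m_u/m_c\le0.0022,\quad m_c/m_t\le0.004,\quad y_t\le1,\\ |V_{ub}|\le0.0039,\quad|V_{td}|\le0.009,\quad|V_{cb}|,|V_{ts}|\le0.043,\quad|V_{cd}|\le0.226,\quad|V_{cs}|\le0.974.\end{gathered}\tag{11}$$

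A diagonal entry lies between the extreme eigenvalues, so $1/4\le A/\lambda_3\le1$. Equation (6) then requires $\lambda_1\lambda_2<0$ and gives

$$\frac{n_2^2}{n_1^2}=\frac{m_1}{m_2}\cdot\frac{(1-\lambda_2/A)(1-\lambda_1/\lambda_3)}{(1-\lambda_2/\lambda_3)(1-\lambda_1/A)},\qquad n_3^2\le\frac{3m_1m_2}{m_3(m_3-m_2)}.$$

The factor multiplying $m_1/m_2$ lies in $[0.935,1.063]$ for down quarks and within 1.3% of unity for up quarks. Equation (5) adds $n_3^d\le|V_{ub}|+|V_{cb}|n_2^u+n_3^u$. With $k=n_2^d/n_1^d$, we obtain

$$\begin{gathered}n_2^u\le0.0472,\qquad n_3^u\le3.3\times10^{-4},\qquad0.21\le k\le0.24,\\ n_1^d\ge0.972,\qquad n_2^d\ge0.205,\qquad n_3^d\le0.0063.\end{gathered}\tag{12}$$

The first two components of $n^d=V^\dagger n^u$ give $|V_{ud}^*n_1^u-n_1^d|\le0.0107$ and $|V_{us}^*n_1^u-n_2^d|\le0.046$. In our phase convention, therefore,

$$|\arg(V_{us}^*V_{ud})|\le\arcsin\frac{0.0107}{0.972}+\arcsin\frac{0.046}{0.205}<13.7^\circ.\tag{13}$$

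**The constraint from $K^+\to\pi^+\nu\bar\nu$.** With $v_i=V_{is}^*V_{id}$ and $\lambda=0.225$, the branching ratio including the one-loop top–$H^\pm$ penguin is [12]

$$\mathrm{BR}=5.157\times10^{-11}\,\frac{|\mathcal A|^2}{\lambda^{10}},\qquad\mathcal A=\mathcal A_{\rm SM}+f\,L_{ts}^*L_{td},\qquad\mathcal A_{\rm SM}=v_tX_t+v_c\lambda^4P_c,\tag{14}$$

where $X_t=1.462$ and $P_c=0.405$. The loop factor is the one that also appears in the $Zb\bar b$ vertex [19]:

$$f=\frac1{4g^2}\,\frac{r\,(r-1-\ln r)}{(r-1)^2}>0,\qquad r=\frac{m_t^2}{m_{H^\pm}^2}.\tag{15}$$

Three kinds of contribution are omitted from (14):

- The $u$ and $c$ penguins are suppressed by the squares of these quark masses.
- Loops with down-type Yukawa couplings carry factors such as $y_b\sqrt{y_dy_s}\,|\xi^d_{13}\xi^d_{23}|\simeq10^{-6}|\xi^d_{13}\xi^d_{23}|$. They are negligible for off-diagonal $\xi^d$ of order one.
- Box diagrams are quadratic in the lepton Yukawa couplings, which we take to be small. A large $\tau$ coupling is treated in Section 4.

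In the standard convention, $v_u=0.219$ and $v_t\simeq(-3.23+1.42i)\times10^{-4}$. So $|\mathcal A_{\rm SM}|\simeq7.3\times10^{-4}$, and the rephasing-invariant angle between $\mathcal A_{\rm SM}$ and $-v_u$ is $16.5^\circ$. To allow for the uncertainties we take $|\mathcal A_{\rm SM}|\ge6.8\times10^{-4}$ and an angle of at most $18^\circ$. By (12) and (13), in our convention

$$\mathcal A_{\rm SM}=-|\mathcal A_{\rm SM}|e^{-i\theta},\qquad|\theta|<31.7^\circ,\qquad\kappa\equiv k\cos\theta\ge0.178.\tag{16}$$

Now (5) and (7) give $Ln^d=z_uy_un^u$, where $y_u$ is the up-sector matrix $y$. The top component of this equation implies

$$|L_{td}+kL_{ts}|\le\epsilon\equiv\frac{n_3^d|L_{tb}|+|z_u|y_tn_3^u}{n_1^d}\le0.0065\,|L_{tb}|+0.00034\,|z_u|.\tag{17}$$

A large $L_{ts}$ thus forces a large $L_{td}$ of opposite sign. This is the analogue for $H^\pm$ of the relation $|V_{td}/V_{ts}|\simeq\sqrt{m_d/m_s}$, which originates in the same zeros [20]. With $x=|L_{ts}|$, we have $|L_{ts}^*L_{td}+kx^2|\le\epsilon x$. Projecting $\mathcal A$ on the direction of $\mathcal A_{\rm SM}$, we arrive at

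$$|\mathcal A|\ \ge\ \mathrm{Re}\,(-e^{i\theta}\mathcal A)\ \ge\ |\mathcal A_{\rm SM}|+f\,(\kappa x^2-\epsilon x).\tag{18}$$

The second inequality is optimal: for $z_u=0$ it is attained at every $x$ and $|L_{tb}|$. To see this, take any row vector $l$ with $l\,n^d=0$. Put $h=lV^\dagger$ and adjust the overall phase so that $h_3$ is real. With $t=e_3-n_3^un^u$, the Hermitian matrix

$$\rho^u\eta=\frac{t\,h+h^\dagger t^\dagger}{|t|^2}-\frac{h_3\,t\,t^\dagger}{|t|^4}$$

annihilates $n^u$ and has third row $h$. It therefore satisfies (7), and the top row of $L$ is $\pm l$. The relative phase of $L_{ts}$ and $L_{tb}$ is free and can be chosen to give equality.

Minimizing (18) over $x$ gives a *lower bound on the kaon rate*,

$$\sqrt{\frac{\mathrm{BR}}{\mathrm{BR}_{\rm SM}}}\ \ge\ 1-\frac{f\,\epsilon^2}{4\kappa\,|\mathcal A_{\rm SM}|}.\tag{19}$$

NA62 measures $\mathrm{BR}=(9.6^{+1.9}_{-1.8})\times10^{-11}$ [21]. Two standard deviations above the central value, $\mathrm{BR}\le13.4\times10^{-11}$, corresponds to $|\mathcal A|\le9.3\times10^{-4}$. Hence $|\mathcal A|-|\mathcal A_{\rm SM}|\le\delta=2.5\times10^{-4}$, and (18) yields

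$$|L_{ts}|\ \le\ x_{\max}=\frac{\epsilon+\sqrt{\epsilon^2+4\kappa\delta/f}}{2\kappa}.\tag{20}$$

## 3. Decays of the charged Higgs boson into quarks

Neglecting the down-type masses in the kinematics, the tree-level widths of the open channels are

$$\Gamma(H^+\to u_i\bar d_j)=\frac{3m_{H^\pm}}{16\pi}\Big(1-\frac{m_{u_i}^2}{m_{H^\pm}^2}\Big)^2a_{ij}^2,\qquad a_{ij}^2=|L_{ij}|^2+|R_{ij}|^2.\tag{21}$$

The widths do not separate $L$ from $R$, but the sum rules still constrain them. Define the unit vectors $p^q=U_q^\dagger e_2$. From (3), (5) and $N_qe_1=N^q_{21}e_2$, we get two sets of identities in $\mathbb C^2$:

$$\begin{aligned}\sum_jn_j^d\,\big(L_{ij},\ \eta_j^dR_{ij}\big)&=p_i^u\,\big(\eta_i^uN_{21}^u,\ N_{21}^d\big),\\ \sum_in_i^u\,\big(\eta_i^uL_{ij}^*,\ R_{ij}^*\big)&=p_j^d\,\big(N_{21}^u,\ \eta_j^dN_{21}^d\big).\end{aligned}\tag{22}$$

Let $c_0^2=|N_{21}^u|^2+|N_{21}^d|^2$. The triangle inequality then gives six exact restrictions on the decay pattern. *For each $i$, none of the four numbers*

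$$n_1^da_{i1},\qquad n_2^da_{i2},\qquad n_3^da_{i3},\qquad c_0|p_i^u|$$

*exceeds the sum of the other three. For each $j$, the same holds for $n_1^ua_{1j}$, $n_2^ua_{2j}$, $n_3^ua_{3j}$ and $c_0|p_j^d|$.*

The last number in each set is small. Indeed $|C|^2\le4m_1m_2$, so $|N_{21}|\le2|z|\sqrt{y_1y_2}$. This is about $3.2\times10^{-4}|z_u|$ in the up sector and $1.4\times10^{-4}|z_d|$ in the down sector. Using (12), we find in particular

$$\begin{aligned}|a_{ub}-(n_2^u/n_1^u)\,a_{cb}|&\le0.00034\,a_{tb}+1.01\,c_0,\\ |a_{td}-k\,a_{ts}|&\le0.0065\,a_{tb}+1.03\,c_0.\end{aligned}\tag{23}$$

When the $c\bar b$ or $t\bar s$ mode is enhanced enough for the corresponding right-hand side to be negligible,

$$\frac{\Gamma(H^+\to u\bar b)}{\Gamma(H^+\to c\bar b)}\simeq\frac{m_u}{m_c}\simeq0.002,\qquad\frac{\Gamma(H^+\to t\bar d)}{\Gamma(H^+\to t\bar s)}\simeq\frac{m_d}{m_s}\simeq0.05 .$$

This holds whichever chirality causes the enhancement. In a 2HDM-III without texture both ratios are free.

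## 4. Rates for direct charged Higgs boson production at the LHC

At leading order and for a narrow resonance, $c\bar b$ fusion [22] has the partonic cross section

$$\hat\sigma=\frac{\pi}{12}\big(|L_{cb}|^2+|R_{cb}|^2\big)\,\delta(\hat s-m_{H^\pm}^2),\qquad L_{cb}=\rho_{tc}^*V_{tb}+\rho_{cc}^*V_{cb}+\rho_{uc}^*V_{ub}.\tag{24}$$

The only up-type coupling without CKM suppression is $\rho_{tc}$. It does not appear in the top penguin, but (7) gives $|\rho_{tc}|=|\rho_{ct}|$, and (3) gives $\rho_{ct}^*=\sum_jL_{tj}V_{cj}^*$. Inserting (17) and (20), we obtain

$$\begin{aligned}|\rho_{tc}|&\le(|V_{cs}|+k|V_{cd}|)\,x_{\max}+|V_{cd}|\,\epsilon+|V_{cb}||L_{tb}|\\&\le1.03\,x_{\max}+0.226\,\epsilon+0.043\,|L_{tb}|.\end{aligned}\tag{25}$$

This holds for any $L_{tb}$ and $z_u$. For numerical values we take $|L_{tb}|\le1$ and $|z_u|\le10$, so that $\epsilon\le0.01$. The second condition lets the $(1,2)$ entry of $N_u$ be ten times the corresponding entry of $\sqrt2M_u/v$; in the 2HDM-II, $z_u=\cot\beta$.

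Table 1 follows by direct substitution, with $m_t=163$ GeV and $g^2=0.426$. Its last column is the $\rho_{tc}$-induced cross section divided by its value $\sigma_1$ at $|\rho_{tc}|=1$. The parton luminosity cancels in this ratio.

**Table 1.** Limits from Eqs. (19), (20) and (25) for $|L_{tb}|\le1$ and $|z_u|\le10$, rounded conservatively.

| $m_{H^\pm}$ (GeV) | $f$ | $\mathrm{BR}/\mathrm{BR}_{\rm SM}$ at least | $\lvert L_{ts}\rvert$ at most | $\lvert\rho_{tc}\rvert$ at most | $\sigma/\sigma_1$ at most |
|---|---|---|---|---|---|
| 200 | 0.2536 | 0.89 | 0.108 | 0.157 | 0.025 |
| 400 | 0.1347 | 0.94 | 0.134 | 0.185 | 0.035 |
| 600 | 0.0848 | 0.96 | 0.160 | 0.211 | 0.045 |
| 1000 | 0.0437 | 0.98 | 0.210 | 0.262 | 0.069 |

Consider $m_{H^\pm}=400$ GeV, the mass used for the event rates of Ref. [6]. The $\rho_{tc}$-induced rate is at least 28 times smaller than at $|\rho_{tc}|=1$, the end of the range studied in the general model in Ref. [12]. In the notation of Ref. [6], the limit is $|\tilde\chi^u_{23}|\lesssim4.5\sin\beta$.

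If the $H^\pm\tau\nu_\tau$ coupling is large, box diagrams modify the $\nu_\tau$ channel only. Keeping just the other two neutrinos multiplies the limit on $|\mathcal A|$ by $\sqrt{3/2}$. Then $\delta=4.6\times10^{-4}$, and $|\rho_{tc}|<0.23$ at 400 GeV.

Both ingredients of the texture are needed for (25). With the zeros alone, an aligned down sector gives $\Delta=0$, so (10) allows any $\rho^u$, including one whose only nonzero entry is $\rho_{tc}$. With Hermiticity alone, the third row of $\rho^u\eta$ may be taken proportional to $(V_{us}^*,V_{cs}^*,V_{ts}^*)$. Then $L_{td}=0$, and the top penguin vanishes for arbitrarily large $\rho_{tc}$.

For particular choices of the other couplings, meson mixing, $B\to X_s\gamma$ [7,12] or the search for $H^\pm\to tb$ [23] can give smaller limits. The advantage of (25) is its range of validity. It is unaffected by tree-level cancellations in meson mixing, by the neutral Higgs spectrum and by the branching ratios of $H^\pm$. It also tightens as $L_{tb}\to0$, where the $tb$ search loses sensitivity.

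## 5. Conclusions

For given mass matrices, Eq. (7) describes all the quark couplings of $H^\pm$ that a Hermitian four-zero texture allows, and Eq. (10) decides whether the zeros exist in any weak basis. The $\tilde\chi_{ij}$ cannot be chosen independently, and the point $\tilde\chi_{ij}=1$ lies outside the model.

The sum rules tie the first-family decays of $H^\pm$ to those of the second family. They also make any large top–$H^\pm$ penguin add to the Standard Model amplitude for $K^+\to\pi^+\nu\bar\nu$. This gives a lower bound on that rate and an upper bound on $\rho_{tc}$-induced $c\bar b$ fusion, neither of which follows in the general model.

The algebraic results are exact. The numerical limits rely on the one-loop amplitude (14), without QCD corrections to its $H^\pm$ term, and on the stated input windows; they are not the outcome of a global fit. We have not recomputed $H^+\to W^+\gamma$ or the absolute LHC event rates, which can now be evaluated at points that satisfy (7).

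## References

[1] T. P. Cheng and M. Sher, Phys. Rev. D 35 (1987) 3484.

[2] H. Fritzsch and Z.-z. Xing, hep-ph/0212195; Z.-z. Xing and Z.-h. Zhao, arXiv:1501.06346.

[3] Y.-F. Zhou, hep-ph/0307240.

[4] J. L. Díaz-Cruz, R. Noriega-Papaqui and A. Rosado, Phys. Rev. D 69 (2004) 095002.

[5] J. L. Díaz-Cruz, J. Hernández-Sánchez, S. Moretti, R. Noriega-Papaqui and A. Rosado, arXiv:0902.4490.

[6] A. Cordero-Cid, O. Félix-Beltrán, J. Hernández-Sánchez and R. Noriega-Papaqui, arXiv:1105.4951.

[7] J. Hernández-Sánchez, S. Moretti, R. Noriega-Papaqui and A. Rosado, arXiv:1212.6818.

[8] J. Hernández-Sánchez et al., arXiv:2003.06263.

[9] M. A. Arroyo-Ureña, E. Díaz, J. L. Díaz-Cruz and H. Hernández-Arellano, arXiv:2609.05773.

[10] O. Félix-Beltrán et al., arXiv:1311.5210.

[11] C.-H. Chen and T. Nomura, arXiv:1804.06017.

[12] W.-S. Hou and G. Kumar, arXiv:2207.07030, Sections 3.3 and 4.

[13] A. Pich and P. Tuzón, Phys. Rev. D 80 (2009) 091702.

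[14] J. Hernández-Sánchez et al., arXiv:1106.5035.

[15] G. C. Branco, D. Emmanuel-Costa and R. González Felipe, Phys. Lett. B 477 (2000) 147; P. O. Ludl and W. Grimus, arXiv:1406.3546.

[16] T. J. Laffey, Linear Multilinear Algebra 6 (1978) 269.

[17] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[18] G.-y. Huang and S. Zhou, Phys. Rev. D 103 (2021) 016010.

[19] H. E. Haber and H. E. Logan, Phys. Rev. D 62 (2000) 015011.

[20] L. J. Hall and A. Rašin, Phys. Lett. B 315 (1993) 164.

[21] NA62 Collaboration, arXiv:2607.16413.

[22] H.-J. He and C.-P. Yuan, Phys. Rev. Lett. 83 (1999) 28.

[23] CMS Collaboration, arXiv:2512.24471.
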